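\documentclass[preprint,3p,times,onecolumn]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,float}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rr}{\mathbf r}
\newcommand{\av}{\mathbf a}

\begin{document}
\begin{frontmatter}
\title{All bounded waves with travelling intensity in coupled nonlinear Helmholtz equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all bounded solutions of the $N$-component coupled nonlinear Helmholtz (CNLH) equations whose total intensity is a travelling wave, for focusing, defocusing and mixed nonlinearities. Nothing is assumed about the phases or the individual components. Every such solution is a constant (pseudo-)orthogonal rotation of $N$ Bloch waves of a finite-gap potential of genus at most $N$. For mixed nonlinearity only, a field that contributes no intensity can be added. In particular, Lam\'e order $n$ occurs exactly when $n\le N$. For two components we list the resulting elliptic and solitary waves, including an infinite-dimensional family that the usual ansatz misses. For focusing and defocusing media we also show that an intensity pattern with a short enough period must be a travelling wave. The threshold is sharp in the defocusing case.
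\end{abstract}
\end{frontmatter}

\section{Introduction}
Elliptic and solitary waves are among the simplest coherent structures of a nonlinear medium, and they are met in fluids, optics, condensates and plasmas. In optics, incoherently coupled beams are usually described by coupled nonlinear Schr\"odinger equations \cite{kivs}, whose integrable case is the Manakov model \cite{mana}. This paraxial description drops the second derivative along the propagation direction. It fails for broad beams travelling at a finite angle to the reference axis \cite{cham}.

Keeping that derivative leads to the CNLH equations \cite{chri,tkk},
\begin{equation}\label{cnlh}
iq_{j,\xi}+\kappa q_{j,\xi\xi}+\tfrac12q_{j,\tau\tau}+I\,q_j=0,\qquad I=\sum_{k=1}^N\sigma_k|q_k|^2,\qquad j=1,\dots,N.
\end{equation}
Here $\xi$ and $\tau$ are the longitudinal and transverse coordinates, and $\kappa>0$ is the nonparaxial parameter. After rescaling the fields we may take $\sigma_k=\pm1$. The nonlinearity is focusing if all signs are positive, defocusing if all are negative, and mixed otherwise. We call $I$ the total intensity, although it is signed. It is the index change induced by the beam.

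For $N=2$, Christian, McDonald and Chamorro-Posada \cite{chri} found bright and dark solitons of Eq.~(\ref{cnlh}). Tamilselvan, Kanna and Khare \cite{tkk} then listed fifteen elliptic waves, built from Lam\'e polynomials of order one and two, with their hyperbolic limits. Chirped waves were later obtained for variants with quintic or self-steepening terms \cite{tkg,srk}. In the paraxial theory the wave profiles obey the Garnier system \cite{garn}, whose Lam\'e and finite-gap solutions are well studied \cite{hioe,ceek}. Its decaying focusing solutions were classified for $N=2$ by Frank, Gontier and Lewin \cite{fgl}, and recently for all $N$ by Guo, Luo and Wei \cite{glw}.

These results all concern fields in which each component is a function of one variable times a linear phase. This is a real restriction. Unitary rotations already produce beating solitons, whose components oscillate while the total intensity keeps its shape \cite{beat}. Whether there are further waves of permanent total intensity is a question about the partial differential equation, and the profile equations cannot settle it.

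In this paper we answer that question for every $N$ and every choice of signs (Theorem~\ref{main}). We assume only that the fields are bounded and that $I=I(\tau-v\xi)$. The key step shows that a translation symmetry of $I$ passes to the field, up to a constant rotation. It adapts Calabi's method of holomorphic differentials \cite{cala}, which also underlies the congruence theorems for harmonic maps \cite{bw}. The closest earlier result known to us is the description of flat minimal surfaces in spheres by Kenmotsu and Bryant \cite{bry}, which concerns constant intensity and a definite sign. Recovery of a scalar linear Helmholtz field from its modulus is studied in Ref.~\cite{jam}. The finite-gap profiles that appear below are classical. What is new is the completeness of the list, the additional waves in the mixed case, and the bound on periods.

Sec.~2 proves the classification. Secs.~3 and 4 write out the first and second order waves of the two-component system and discuss the role of $\kappa$. Sec.~5 concludes.

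\section{The Method}
We first remove the carrier wave and rotate the coordinates. For a given velocity $v$, put
\begin{equation}\label{coord}
Q_j=e^{i\xi/2\kappa}q_j,\quad K=\frac1{\sqrt{2\kappa}},\quad \gamma=\sqrt{1+2\kappa v^2},\quad x=\frac{\tau-v\xi}{\gamma},\quad y=\frac{K(\xi+2\kappa v\tau)}{\gamma}.
\end{equation}
An intensity depending on $\xi$ alone is covered by taking $x=K\xi$, $y=-\tau$. Eq.~(\ref{cnlh}) becomes
\begin{equation}\label{helm}
\Delta Q+(K^2-u)Q=0,\qquad u=-2I=-2\ip QQ,\qquad \ip ab=\re\sum_j\sigma_ja_j\bar b_j,
\end{equation}
with $\Delta=\partial_x^2+\partial_y^2$. The intensity is a travelling wave when $u=u(x)$.

We regard $Q$ as a vector in $\mathbb R^{2N}$. Eq.~(\ref{helm}) is invariant under the group $\mathcal G$ of all \emph{real} linear maps preserving $\ip\cdot\cdot$. This group is $O(2N_+,2N_-)$, where $N_\pm$ count the signs. Solutions are classical and defined on the whole plane. By interior elliptic estimates, a bounded solution is smooth and all its derivatives are bounded.

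\subsection{From the intensity to the field}
\begin{lemma}\label{gram}
Let $Q$ be a bounded solution of Eq.~(\ref{helm}) whose intensity is invariant under translation by a vector $\av$. Then for all points $\rr,\rr_0$,
\begin{equation}\label{inv}
\ip{Q(\rr+\av)}{Q(\rr_0+\av)}=\ip{Q(\rr)}{Q(\rr_0)}.
\end{equation}
\end{lemma}
\begin{proof}
Complexify $\mathbb R^{2N}$ and extend the form bilinearly. With $\partial=\frac12(\partial_x-i\partial_y)$, the equation reads $\partial\bar\partial Q=WQ$, where $W=(u-K^2)/4$ is invariant. A \emph{product of order $n$} is a function $\ip{D_1Q}{D_2Q}$, where $D_1,D_2$ are monomials in $\partial,\bar\partial$ of total degree $n$. We show by induction that all products are invariant. Order zero is the hypothesis.

Suppose this holds below order $n$, and write $a\equiv b$ when $a-b$ is invariant. Differentiating a product of order $n-1$ shows that, modulo $\equiv$, a derivative may be moved from one factor to the other with a change of sign. Hence each product of order $n$ is equivalent to $\pm\ip{\partial^r\bar\partial^sQ}Q$ with $r+s=n$.

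If $r,s\ge1$, the equation expresses this through products of lower order, with derivatives of $W$ as coefficients. It is therefore invariant. By conjugation, only $\ip{\partial^nQ}Q$ remains. For odd $n$, moving all the derivatives shows that it is equivalent to its negative, so it is invariant.

For $n=2r$ it is equivalent to $\pm\Theta$, where $\Theta=\ip{\partial^rQ}{\partial^rQ}$. Now
\[
\bar\partial\Theta=2\ip{\partial^{r-1}(WQ)}{\partial^rQ}
\]
involves only products of order below $n$, so it is invariant. Thus $\Theta(\rr+\av)-\Theta(\rr)$ is a bounded entire function, and equals a constant $c$. Then $\Theta(\rr+k\av)-\Theta(\rr)=kc$ for every integer $k$. Since $\Theta$ is bounded, $c=0$, and the induction is complete.

Fix $\rr_0$ and let $d(\rr)$ be the difference of the two sides of Eq.~(\ref{inv}). It solves $\Delta d+(K^2-u)d=0$, and we have just shown that it vanishes to infinite order at $\rr_0$. By Carleman's unique continuation theorem \cite{carl}, such a solution is zero when the potential is bounded.
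\end{proof}

\subsection{Finite-gap profiles}
Let $u(x)$ be real and bounded with all its derivatives. Products of two solutions of
\begin{equation}\label{schr}
-\varphi''+u\varphi=\lambda\varphi
\end{equation}
span the kernel of $\mathcal L_\lambda=\partial_x^3-4(u-\lambda)\partial_x-2u'$. A \emph{polynomial solution} is a solution of $\mathcal L_\lambda F=0$ that is a polynomial in $\lambda$, with coefficients bounded with all their derivatives.

We call $u$ \emph{finite-gap} if it has a real monic polynomial solution. Its \emph{genus} $g$ is the least degree of one, and we write that solution as $F=\sum_{k=0}^gf_k(x)\lambda^{g-k}$, with $f_0=1$. This definition includes the soliton limits. Put
\[
\mathcal R(a,b)=(u-\lambda)ab-\tfrac14(ab''+a''b)+\tfrac14a'b',\qquad
\mathcal R(a,b)'=-\tfrac14\left(a\mathcal L_\lambda b+b\mathcal L_\lambda a\right).
\]
The second formula shows that $R(\lambda)=\mathcal R(F,F)$ is independent of $x$. Write
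\[
R(\lambda)=-\prod_{i=0}^{2g}(\lambda-E_i),\qquad S=\sum_iE_i.
\]
For $g\ge1$, the coefficient of $\lambda^{2g}$ gives $f_1=(u-S)/2$. For $g=0$, $u=S$ is constant.

The next lemma is classical for distinct $E_i$ \cite{fg}. We prove it in order to cover the degenerate cases as well.

\begin{lemma}\label{gap}
\begin{enumerate}
\item[(i)] Every polynomial solution has the form $c(\lambda)F$, with $c$ a polynomial independent of $x$. The functions $f_0,\dots,f_g$ are linearly independent.
\item[(ii)] The $E_i$ are real, and $E_0\le E_1<E_2\le\dots\le E_{2g-1}<E_{2g}$. Moreover $F=\prod_{i=1}^g(\lambda-\mu_i(x))$ with $E_{2i-1}\le\mu_i\le E_{2i}$. So on the band $B_i=[E_{2i},E_{2i+1}]$, where $B_g=[E_{2g},\infty)$, we have $\varepsilon F\ge0$ with $\varepsilon(\lambda)=(-1)^{g-i}$.
\item[(iii)] For real $\lambda$ outside the bands, Eq.~(\ref{schr}) has no nonzero bounded solution. Inside a band, all solutions are combinations of the Bloch function
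\begin{equation}\label{bloch}
\varphi_\lambda=|F(x,\lambda)|^{1/2}\exp\left(i\sqrt{-R(\lambda)}\int_0^x\frac{dt}{F(t,\lambda)}\right)
\end{equation}
and its conjugate. At an edge $\lambda=E_i$, the bounded solutions are the multiples of one real solution $\varphi_\lambda$, with $\varphi_\lambda^2=|F|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $\mathcal L_\lambda=\mathcal L_0+4\lambda\partial_x$, the leading coefficient of a polynomial solution is constant. Normalising and taking the real part shows that no nonzero polynomial solution has degree below $g$. Successive subtraction of multiples of $\lambda^kF$ gives the first claim. It also follows that $F(\cdot,\lambda_0)\not\equiv0$ for each $\lambda_0$, since otherwise we could divide by $\lambda-\lambda_0$.

The polynomials $P_k=\sum_{i<k}f_i\lambda^{k-1-i}$ satisfy $\mathcal L_\lambda P_k=-4f_k'$. If $\sum c_kf_k=0$, then $\sum_{k\ge1}c_kP_k$ is a polynomial solution of degree below $g$. Hence all $c_k$ vanish.

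(ii) We use standard Weyl theory \cite{tes}. For $\lambda$ outside the spectrum of $-\partial_x^2+u$, there are solutions $\varphi_\pm$ that decay at $\pm\infty$ and are unbounded at the opposite end. The diagonal Green's function $G(x,\lambda)$ is $\varphi_+\varphi_-$ divided by their Wronskian. It is bounded in $x$, analytic in $\lambda$, and has positive imaginary part for $\im\lambda>0$.

A bounded combination of $\varphi_+^2$, $\varphi_-^2$ and $\varphi_+\varphi_-$ is a multiple of $G$. So $F$ is a nonzero multiple of $G$. Since $\mathcal R(G,G)=1/4$, we obtain $G=F/(2\sqrt R)$, and all roots of $F$ and $R$ are real.

For real $\lambda$, let $n_\mu$ and $n_E$ count the roots of $F$ and $R$ above $\lambda$. Away from the roots,
\[
\arg G(x,\lambda+i0)=\frac\pi2\,(1+2n_\mu-n_E)\in[0,\pi].
\]
Thus $|2n_\mu-n_E|\le1$, which is the stated interlacing. If $E_{2i-1}=E_{2i}$, then $F(\cdot,E_{2i})\equiv0$, which was excluded above.

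(iii) Between and below the bands, $G$ continues analytically with real values for every $x$. Such $\lambda$ lie outside the spectrum, so no nonzero solution is bounded. Inside a band $R<0$. There $F$ has no zero, because $R=F'^2/4$ at a zero. Substitution verifies Eq.~(\ref{bloch}), and $\varphi_\lambda,\bar\varphi_\lambda$ are independent.

If $F$ is written as a quadratic form in two real solutions with unit Wronskian, then $R$ is its discriminant. At an edge, therefore, $F=\varepsilon\varphi^2$ with $\varphi$ a real solution. Let $\chi$ be a solution with $\varphi\chi'-\varphi'\chi=1$. From $\mathcal L_\lambda(\partial_\lambda F)=-4F'$ we get
\[
\left[\mathcal R(\partial_\lambda F,\varphi\chi)-\tfrac12\varphi\chi F\right]'=-\tfrac12\varepsilon\varphi^2.
\]
If $\chi$ were bounded, the bracket would be bounded and $\varphi$ would be square integrable. Then $\varphi,\varphi'\to0$ at infinity, which contradicts the value of the Wronskian.
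\end{proof}

\subsection{The classification}
\begin{theorem}\label{main}
The bounded solutions of Eq.~(\ref{helm}) with $I=I(x)$ are exactly the fields
\begin{equation}\label{form}
Q=\mathcal O\begin{pmatrix}A_1\varphi_{\lambda_1}(x)\,e^{ip_1y}\\ \vdots\\ A_N\varphi_{\lambda_N}(x)\,e^{ip_Ny}\end{pmatrix}+H(x,y),\qquad \mathcal O\in\mathcal G,
\end{equation}
subject to the following conditions.
\begin{enumerate}
\item[(a)] The $\varphi_\lambda$ are the Bloch functions of a finite-gap potential $u$ of genus $g\le N$.
\item[(b)] $A_j\ge0$ and $p_j$ is real. If $A_j\ne0$, the level $\lambda_j=K^2-p_j^2$ lies in a band.
\item[(c)] The weights $w_j=\sigma_j\varepsilon(\lambda_j)A_j^2$ satisfy
\begin{equation}\label{mom}
\sum_jw_j\lambda_j^k=\begin{cases}0,&0\le k\le g-2,\\-1,&k=g-1\ge0,\\-S/2,&k=g.\end{cases}
\end{equation}
\item[(d)] $H$ is a bounded solution of the linear equation $\Delta H+(K^2-u)H=0$. Its values are orthogonal to themselves, to each other, and to all values of the first term.
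\end{enumerate}
The intensity is then $I=-u/2$. For focusing and defocusing nonlinearities, $H=0$.
\end{theorem}
\begin{proof}
Let $Q$ be a bounded solution with $I=I(x)$, and put $u=-2I$.

\emph{Step 1: the null field.} Let $V$ be the real span of the values of $Q$, and let $Z=V\cap V^\perp$. Choose a complement, $V=\hat V\oplus Z$, and split $Q=\hat Q+H$ accordingly. Both parts are bounded and solve the linear equation, so $H$ satisfies (d). The form is nondegenerate on $\hat V$. The values of $\hat Q$ span $\hat V$ and have the same inner products as those of $Q$.

\emph{Step 2: separation of variables.} Define $T_t$ on $\hat V$ by $T_t\hat Q(x,y)=\hat Q(x,y+t)$. To see that this gives a linear map, translate a linear relation among values of $\hat Q$. By Lemma~\ref{gram}, the translated combination is orthogonal to $\hat V$, so it vanishes.

The $T_t$ form a group of isometries. Evaluating them on a basis of values of $\hat Q$ shows that the group is smooth and bounded. Hence $T_t=e^{t\Omega}$, where $\Omega$ is antisymmetric for the form and is diagonalisable over $\mathbb C$ with imaginary eigenvalues.

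So $\hat V$ is the orthogonal sum of the nonzero spaces $V_p=\ker(\Omega^2+p^2)$, $p\ge0$. There are at most $N$ of these, because $V_p$ has even dimension for $p>0$. We obtain
\[
\hat Q=\sum_pe^{y\Omega}U_p(x),\qquad U_p(x)\in V_p,\qquad -U_p''+uU_p=\lambda_pU_p,\qquad\lambda_p=K^2-p^2.
\]

\emph{Step 3: the genus.} This step is the known link between the Garnier system and finite-gap potentials \cite{ceek}. The functions $\rho_p=\ip{U_p}{U_p}$ satisfy $\sum\rho_p=-u/2$ and $\mathcal L_\lambda\rho_p=4(\lambda-\lambda_p)\rho_p'$. Also $\mathcal L_\lambda1=-2u'$. Therefore
\[
\Big(1-\sum_p\frac{\rho_p}{\lambda-\lambda_p}\Big)\prod_p(\lambda-\lambda_p)
\]
is a monic polynomial solution of degree at most $N$. This proves (a).

By Lemma~\ref{gap}(i) this polynomial equals $c(\lambda)F$. Setting $\lambda=\lambda_p$ shows that $\rho_p$ is a constant multiple of $F(x,\lambda_p)$. Each $U_p$ is bounded and nonzero, so $\lambda_p$ lies in a band. Thus $\rho_p$ is a multiple of $|\varphi|^2$, where $\varphi=\varphi_{\lambda_p}$.

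\emph{Step 4: the normal form.} For $p>0$, let $\Omega/p$ act as multiplication by $i$ on $V_p$. The form is then the real part of a Hermitian form $(\cdot,\cdot)$. By Lemma~\ref{gap}(iii), $U_p=\varphi a+\bar\varphi b$ with constant vectors $a,b$, and $b=0$ at an edge. Hence
\[
\rho_p=\big[(a,a)+(b,b)\big]|\varphi|^2+2\re\big[\varphi^2(a,b)\big].
\]
Inside a band, $\varphi^2$, $\bar\varphi^2$ and $|\varphi|^2$ are independent, so $(a,b)=0$. The contribution of $V_p$ to $\hat Q$ is $\varphi e^{ipy}a+\overline{\varphi e^{-ipy}}\,b$.

For $p=0$ we have $U_0=(\re\varphi)e_1+(\im\varphi)e_2$. Inside a band, the same argument gives $\ip{e_1}{e_2}=0$ and $\ip{e_1}{e_1}=\ip{e_2}{e_2}$. At an edge, $\varphi$ is real and only $e_1$ is present.

Thus $\hat Q$ is a sum of terms $(\re\Phi)e_1+(\im\Phi)e_2$, with $\Phi=\varphi_\lambda e^{ipy}$ and $p$ of either sign. The vectors of all these terms are mutually orthogonal and come in pairs of equal square, except for at most one lone vector. They span $\hat V$, so none of the nonzero ones is null.

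The form on $\mathbb R^{2N}$ has an even number of positive directions and an even number of negative ones. A lone vector therefore has a partner of the same square, orthogonal to all the vectors already present. Adding it leaves $\hat Q$ unchanged, since $\im\Phi=0$ in that term. Now normalise the vectors and complete them to an orthonormal basis. This gives $\mathcal O$ and the form (\ref{form}), with $\sigma_jA_j^2=\ip{e_1}{e_1}$ for the $j$th pair.

\emph{Step 5: the constraints and the converse.} Any field (\ref{form}) satisfying (a), (b) and (d) is bounded and solves the linear equation with potential $u$. Its intensity is
\[
I=\sum_jw_jF(x,\lambda_j)=\sum_{k=0}^gf_{g-k}(x)\sum_jw_j\lambda_j^k.
\]
It solves Eq.~(\ref{helm}) with this $u$ exactly when $I=-u/2$. We have $-u/2=-f_1-S/2$ for $g\ge1$, and $-u/2=-S/2$ for $g=0$. Since the $f_k$ are independent, the condition is equivalent to Eq.~(\ref{mom}).
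\end{proof}

\begin{corollary}\label{shape}
For any choice of signs, the possible functions $-2I$ are, up to an additive constant and a rescaling $u(x)\to\beta^2u(\beta x)$, exactly the finite-gap potentials of genus at most $N$. In particular, the Lam\'e potential $n(n+1)m\sn^2(x,m)$, $0<m<1$, occurs if and only if $n\le N$.
\end{corollary}
\begin{proof}
Only existence for $1\le g\le N$ needs proof. Take $g$ of the components, say $r$ focusing and $g-r$ defocusing. Choose levels $\lambda_1<\dots<\lambda_g$, one in each band other than $B_r$. By Lagrange interpolation, Eq.~(\ref{mom}) is equivalent to
\begin{equation}\label{lag}
w_j=-\prod_{k\ne j}(\lambda_j-\lambda_k)^{-1},\qquad 2\sum_j\lambda_j=S.
\end{equation}
These weights require $\sigma_j=1$ for $j\le r$ and $\sigma_j=-1$ for $j>r$, which are the signs we have.

Adding a constant $c$ to $u$ and to the levels changes $2\sum\lambda_j-S$ by $-c$, so the last relation can be met. Rescaling multiplies the levels by $\beta^2$, so $\lambda_j\le K^2$ for small $\beta$. Finally, the Lam\'e potential of order $n$ has genus $n$ \cite{ince}.
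\end{proof}

\begin{corollary}\label{sol}
If, in Theorem~\ref{main}, $u$ has a limit $u_\infty$ as $x\to+\infty$, then $u-u_\infty$ is a $g$-soliton potential with $g\le N$.
\end{corollary}
\begin{proof}
A limit of translates of $F$ is a polynomial solution for the constant potential $u_\infty$. By Lemma~\ref{gap}(i) it is a polynomial $c(\lambda)$ independent of $x$. So $R=(u_\infty-\lambda)c(\lambda)^2$, and by Lemma~\ref{gap}(ii) each bounded band is a single point.

These $g$ points are poles of $G$, and hence isolated eigenvalues. At them, $F$ is a multiple of a squared eigenfunction and decays exponentially at both ends. Expanding $F/c$ in partial fractions shows that $F-c$, and with it $u-u_\infty$, decays exponentially.

For $\lambda>u_\infty$, the modulus $|\varphi_\lambda|$ thus tends to a constant at both ends, so there is no reflected wave. An exponentially decaying reflectionless potential with $g$ eigenvalues is a $g$-soliton potential \cite{km}.
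\end{proof}

\subsection{The two hypotheses}
Boundedness cannot be dropped. Take $N=3$, signs $(+,+,-)$, $X+iY=e^{x+iy}$, and
\[
Q=\frac1{\sqrt2}\left(Ye^{iX},\;Xe^{iY},\;Ke^{iX}\right).
\]
Each component solves $Q_{XX}+Q_{YY}+Q=0$, that is, $\Delta Q+e^{2x}Q=0$. Since $2I=e^{2x}-K^2$, this is a solution of Eq.~(\ref{helm}) with $I=I(x)$. However,
\[
2\ip{Q_y}{Q_y}=e^{2x}+X^4+Y^4-K^2Y^2
\]
depends on $y$, which is impossible for a field of the form (\ref{form}).

The hypothesis on the intensity, on the other hand, can be weakened.

\begin{proposition}\label{per}
Let all $\sigma_j$ equal $\sigma$, and let $Q$ be a bounded solution whose intensity has period $T$ in $y$. Suppose that
\[
T\le\frac\pi K\quad(\sigma=-1),\qquad\text{or}\qquad T<\frac{\pi}{\sqrt{K^2+6\sup I}}\quad(\sigma=1).
\]
Then $I=I(x)$, so Theorem~\ref{main} applies. The first bound is sharp.
\end{proposition}
\begin{proof}
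By Lemma~\ref{gram}, $Q(x,y+T)=\mathcal OQ(x,y)$ for an orthogonal matrix $\mathcal O$. After appending a zero real component if necessary, we may assume $\det\mathcal O=1$. Then $\mathcal O=e^{T\Omega}$, where $\Omega$ is real and antisymmetric with eigenvalues of modulus at most $\pi/T$.

The field $e^{-y\Omega}Q$ is periodic. Hence $D=Q_y-\Omega Q=e^{y\Omega}\partial_y(e^{-y\Omega}Q)$ contains only frequencies $p+2\pi k/T$ with $|p|\le\pi/T$ and $k\ne0$. It follows that $\int_0^T|D_y|^2dy\ge(\pi/T)^2\nu(x)$, where $\nu=\int_0^T|D|^2dy$.

Now $D$ solves the linearised equation $\Delta D+(K^2+2\sigma|Q|^2)D+4\sigma(Q\cdot D)Q=0$. Integrating by parts in $y$ gives
\[
\tfrac12\nu''\ge\Big(\frac{\pi^2}{T^2}-K^2\Big)\nu-\sigma\int_0^T\left[2|Q|^2|D|^2+4(Q\cdot D)^2\right]dy.
\]
Under either hypothesis, the right side is nonnegative and vanishes only if $|Q||D|=0$ for all $y$. A bounded convex function is constant, so $\nu''=0$. Therefore $I_y=2\sigma\,Q\cdot D=0$.

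For $\sigma=-1$, the scalar wave $\beta\sqrt m\sn(\beta y,m)$ with $\beta^2(1+m)=K^2$ is a solution. The period of its intensity tends to $\pi/K$ as $m\to0$, which proves sharpness.
\end{proof}

\section{First order elliptic and solitary wave solutions}
From now on $N=2$, which is the system of Ref.~\cite{tkk}. Each wave is given up to translation and the action of $\mathcal G$. The fields $q_j$ are recovered from Eq.~(\ref{coord}), with arbitrary $v$. We write $\theta=\beta x$ and $s=m\sn^2(\theta,m)$.

Genus zero with $H=0$ gives pairs of plane waves, with squared wave number $K^2+2I$. For genus one, $F=\lambda-\mu$ and $\mu'^2=4R(\mu)$. Hence $\mu=E_2-\beta^2s$, where $\beta^2=E_2-E_0$ and $m=(E_2-E_1)/\beta^2$.

Put $\lambda=E_2+\beta^2l$, so that $F=\beta^2(s+l)$. The lower band is $-1\le l\le-m$, where $\varepsilon=-1$. The upper band is $l\ge0$, where $\varepsilon=1$.

\subsection*{Solution I}
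\subsubsection*{(a) Chirped elliptic waves}
For $H=0$, the genus one solutions are
\begin{equation}\label{one}
Q_j=\beta\sqrt{|w_j|}\,|s+l_j|^{1/2}\exp\left(i\sqrt{l_j(l_j+m)(l_j+1)}\int_0^\theta\frac{d\theta}{s+l_j}+ip_jy\right),
\end{equation}
provided each $l_j$ lies in a band and
\begin{equation}\label{onec}
w_1+w_2=-1,\qquad\sigma_j\varepsilon_jw_j\ge0,\qquad p_j^2=K^2-\beta^2\left[1+m+l_j-2(w_1l_1+w_2l_2)\right]\ge0.
\end{equation}
The last relation is Eq.~(\ref{mom}) for $k=1$, solved for $E_2$.

At the edges $l=-1,-m,0$, the profile is to be read as $\dn$, $\sqrt m\cn$ and $\sqrt m\sn$ respectively. The six pairs of edges give the profiles of Solutions 1--6 of Ref.~\cite{tkk}. Solution 7 there is a $\dn$--$\dn$ wave written through a Landen transformation.

\subsubsection*{(b) Bright and dark solitary waves}
For $m=1$, the lower band shrinks to $l=-1$ and carries the profile $\sech\theta$. The upper band carries $(\tanh\theta-i\sqrt l)\,e^{i\sqrt l\,\theta}$. The conditions (\ref{onec}) are unchanged.

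At least one weight in Eq.~(\ref{onec}) is negative, and $p_j^2\ge0$ holds for small $\beta$. This gives Table~1.

\begin{table}[H]
\centering
\caption{Solution I with both components nonzero}
\begin{tabular}{|l|l|l|}\hline
Bands&Limit $m=1$&Nonlinearities supporting the wave\\\hline
lower, lower&bright--bright&focusing, mixed\\
upper, upper&dark--dark&defocusing, mixed\\
lower, upper&bright--dark&focusing, defocusing, mixed with $(\sigma_1,\sigma_2)=(1,-1)$\\\hline
\end{tabular}
\end{table}

\subsection*{Solution II: Waves with a null field}
Suppose $H\ne0$ in Step 1, so that $\sigma_2=-\sigma_1$. The space $\hat V$ embeds isometrically in $Z^\perp/Z$, which has signature $(1,1)$ or is zero. It therefore contains no definite plane. By Step 4, $\hat Q$ is either zero or a single real term with $p=0$. By Witt's extension theorem there are just two normal forms.

In the first, $Q_1=Q_2$ is any bounded solution of $\Delta Q_1+K^2Q_1=0$, and $I=0$. In the second, after relabelling the components if necessary,
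\begin{equation}\label{null}
Q_1=f(x)+ih(x,y),\qquad Q_2=ih(x,y),
\end{equation}
provided $f$ and $h$ are real and bounded, and
\[
f''+K^2f+2\sigma_1f^3=0,\qquad\Delta h+(K^2+2\sigma_1f^2)h=0.
\]
Here $I=\sigma_1f^2$, while the component intensities are $f^2+h^2$ and $h^2$. For $\sigma_1=-1$, an example is
\[
f=\frac K{\sqrt2}\tanh\frac{Kx}{\sqrt2},\qquad h=C\sech\frac{Kx}{\sqrt2}\cos\frac{Ky}{\sqrt2},
\]
with $C$ arbitrary.

For $\sigma_1=1$, $f$ is a cnoidal wave and $K^2$ is the top of the lower band. Then $h$ can be the real part of any finite sum of waves $\varphi_\lambda e^{ipy}$, with $\lambda=K^2-p^2$ in that band. This family is infinite-dimensional. Its component intensities may contain arbitrarily many incommensurate frequencies in $y$, so these waves are not rotations of fields of the usual form.

\medskip
We can now describe the effect of nonparaxiality. The profiles and amplitudes in Theorem~\ref{main} do not involve $\kappa$ or $v$. The parameter $\kappa$ restricts them only through the cut-off $\lambda_j\le1/(2\kappa)$. It also stretches the width along $\tau$ by the factor $\sqrt{1+2\kappa v^2}$. Every velocity is allowed, and $v$ becomes a function of $\kappa$ only when the carrier parameters are held fixed.

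For real profiles with phases $k_j\xi-\omega_j\tau$, Eq.~(\ref{coord}) gives $1+2\kappa k_j=p_j/(K\gamma)$. Two components with the same profile have $\lambda_1=\lambda_2$, and so $p_1=\pm p_2$. They are either phase-locked or counter-propagating, for every $\kappa$.

This restricts the phase-unlocking reported in Ref.~\cite{tkk}, where the ratio $\delta=(1+2\kappa k_1)/(1+2\kappa k_2)$ is left free. Indeed, for $\delta^2\ne1$, the constraint given there for Solutions 1--3 and 7 simplifies to $\omega_2^2=-(1+2\kappa k_2)^2/(2\kappa)<0$. For these solutions, unlocking is possible only with $\delta=-1$.

Finally, $\mathcal G$ is larger than the unitary group of the paraxial theory. For $\sigma_1=\sigma_2$ it contains the maps
\[
q_1\to q_1\cos\alpha+e^{-i\xi/\kappa}\bar q_2\sin\alpha,\qquad q_2\to q_2\cos\alpha-e^{-i\xi/\kappa}\bar q_1\sin\alpha.
\]
They make the component intensities beat along $y$ with wave number $p_1+p_2$. Unitary rotations \cite{beat} give the wave number $p_1-p_2$.

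\section{Second order elliptic and solitary wave solutions}
For genus two, $H=0$, because the waves of Solution II have genus at most one. Eq.~(\ref{mom}) forces two nonzero components with distinct levels. We label them so that $\lambda_1<\lambda_2$, and Eq.~(\ref{lag}) applies.

\subsection*{Solution III: General two-gap waves}
The genus two solutions are
\begin{equation}\label{two}
Q_j=\frac{\varphi_{\lambda_j}(x)\,e^{ip_jy}}{\sqrt{\lambda_2-\lambda_1}},\qquad|\varphi_\lambda|^2=|(\lambda-\mu_1)(\lambda-\mu_2)|,
\end{equation}
provided both levels lie in bands and
\begin{equation}\label{twoc}
\lambda_1+\lambda_2=S/2,\qquad p_j^2=K^2-\lambda_j\ge0,\qquad\sigma_1=\varepsilon(\lambda_1),\qquad\sigma_2=-\varepsilon(\lambda_2).
\end{equation}
Evaluating $R$ at the roots of $F$ gives Dubrovin's equations $(\mu_1-\mu_2)^2\mu_i'^2=4R(\mu_i)$. For distinct $E_i$ they are solved by theta functions of genus two \cite{fg}. The waves are in general quasi-periodic in $x$. The sign conditions in Eq.~(\ref{twoc}) give Table~2.

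\begin{table}[H]
\centering
\caption{Second order waves and their nonlinearities}
\begin{tabular}{|l|l|}\hline
Bands of $(\lambda_1,\lambda_2)$&Nonlinearity\\\hline
$(B_0,B_1)$&focusing\\
$(B_1,B_2)$&defocusing\\
$(B_0,B_0)$, $(B_0,B_2)$, $(B_2,B_2)$&mixed, $(\sigma_1,\sigma_2)=(1,-1)$\\
$(B_1,B_1)$&mixed, $(\sigma_1,\sigma_2)=(-1,1)$\\\hline
\end{tabular}
\end{table}

The next two solutions are special cases of Solution III.

\subsection*{Solution IV: Chirped Lam\'e waves of order two}
Take $u=6\beta^2s+c$ and $\lambda=c+\beta^2l$. Using $(ds/d\theta)^2=4s(m-s)(1-s)$, one finds $F=\beta^4\Pi$, where
\[
\Pi(\theta,l)=9s^2+3(l-4-4m)s+(l-1-4m)(l-4-m).
\]
The five edges in the variable $l$ are $1+m$, $1+4m$, $4+m$ and $2(1+m)\pm2\sqrt{1-m+m^2}$. Let $r(l)$ be the monic quintic with these roots. Then
\[
Q_j=\beta\left|\frac{\Pi(\theta,l_j)}{l_2-l_1}\right|^{1/2}\exp\left(i\sqrt{r(l_j)}\int_0^\theta\frac{d\theta}{\Pi(\theta,l_j)}+ip_jy\right),
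\]
provided $l_1<l_2$ lie in bands allowed by Table~2 and
\[
p_j^2=K^2-\beta^2\left[l_j+2(l_1+l_2)-10(1+m)\right]\ge0.
\]
At an edge, the profile is to be read as the corresponding real Lam\'e polynomial. The ten pairs of edges give the profiles of Solutions 8--14 of Ref.~\cite{tkk}. By Corollary~\ref{shape}, no wave of Lam\'e order three or higher exists for two components.

\subsection*{Solution V: Second order solitary waves}
By Corollary~\ref{sol}, every solitary wave of genus two has a two-soliton potential \cite{km},
\[
u=c-2(\ln M)'',\qquad M=\eta_1\cosh\theta_1\cosh\theta_2-\eta_2\sinh\theta_1\sinh\theta_2,
\]
where $\theta_i=\eta_i(x-x_i)$ and $\eta_1>\eta_2>0$. With $\lambda=c+l$, the bands are $l=-\eta_1^2$, $l=-\eta_2^2$ and $l=k^2\ge0$. Up to constant phases and conjugation, the corresponding functions $\varphi_\lambda$ are
\[
\frac{\eta_1(\eta_1^2-\eta_2^2)\cosh\theta_2}{M},\qquad\frac{\eta_2(\eta_1^2-\eta_2^2)\sinh\theta_1}{M},\qquad\frac{\operatorname{Wr}(\cosh\theta_2,\sinh\theta_1,e^{ikx})}{M},
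\]
where $\operatorname{Wr}$ is the Wronskian. The last is the Darboux--Crum transform of $e^{ikx}$. Its product with the same expression at $-k$ is a monic quadratic in $k^2$, and so equals $F$. Setting $k=i\eta_1$ and $k=i\eta_2$ gives the first two normalisations.

The fields are given by Eq.~(\ref{two}), provided
\[
c=2\left(l_1+l_2+\eta_1^2+\eta_2^2\right),\qquad p_j^2=K^2-c-l_j\ge0.
\]
Since $B_0$ and $B_1$ are now points, Table~2 leaves exactly four types. The focusing system has the bright--bright wave $(B_0,B_1)$, and the defocusing system has the bright--dark wave $(B_1,B_2)$. The mixed system has the bright--dark wave $(B_0,B_2)$ and the dark--dark wave $(B_2,B_2)$. The hyperbolic second order profiles of Ref.~\cite{tkk} belong to the symmetric case $\eta_1=2\eta_2$, $x_1=x_2$, with $k=0$ in the dark component.

\section{Conclusion}
We have classified the bounded solutions of the CNLH system with travelling total intensity, for any number of components and any signs of the nonlinearity. The separated form assumed in earlier work is forced by the equation, up to a constant rotation and a null field in the mixed case. The intensity is a finite-gap potential of genus at most $N$, and every such shape occurs. For two components, the plane waves and Solutions I--III exhaust the possibilities. In focusing and defocusing media, a short enough period of the intensity already forces a solution into this list.

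Lemma~\ref{gram} and Steps 1 and 2 do not use the cubic form of the nonlinearity. The separation of variables therefore holds whenever the nonlinear index is a smooth real function of $I$, as in cubic-quintic or saturable media. Our argument does not cover unequal self- and cross-phase modulation or self-steepening, and we have not studied stability. The best constant in the focusing case of Proposition~\ref{per} remains open.

\end{document}
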